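\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cG}{\mathcal G}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}
\title[Regular Set Systems with Regular Subsystems]{Regular Set Systems with Regular Subsystems in Every Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda K_n^h$ consist of $\lambda$ copies of each $h$-subset of an $n$-set. An $s$-factorization of $\lambda K_n^h$ is a partition into classes, each of which covers every point exactly $s$ times. For all $n>m\geq h\geq 2$ and all $r,s,\lambda$, we determine when an $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$. The answer consists of the obvious conditions and at most $h-1$ explicit inequalities. Such a criterion was known for $h\leq3$ and, outside one range of parameters, for $h=4$. As a consequence, the obvious conditions suffice whenever $n\geq 2m$. This bound is sharp; for $h\geq4$ the best previous general bound was $n\geq(h-1)m$.
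\end{abstract}
\subjclass[2020]{05C70, 05C65, 05C15}
\keywords{embedding, factorization, edge-coloring, Baranyai's theorem, Cameron's problem}
\maketitle

\section{Introduction}
The twenty $3$-subsets of $\{1,\dots,6\}$ can be arranged as follows.
\[
\begin{array}{cccccccccc}
123&124&134&\multicolumn{1}{c|}{234}&125&346&156&256&356&456\\
\cline{1-4}
135&145&235&245&345&126&136&146&236&246
\end{array}
\]
Each row covers each of the six points five times. The marked corner holds the $3$-subsets of $\{1,\dots,4\}$ and covers each of those points three times. Thus one regular set system sits inside another. We determine all the parameters for which this can happen.

Write $\lambda K_m^h$ for the hypergraph on $[m]:=\{1,\dots,m\}$ whose edges are the $h$-subsets, each taken $\lambda$ times. An {\it $r$-factorization} is a coloring of the edges in which every vertex lies in exactly $r$ edges of each color. Baranyai \cite{Bar} proved that $K_m^h$ has a $1$-factorization whenever $h\mid m$, and Cameron \cite{Cam} asked when partial $1$-factorizations can be completed. We study the following version of his question, which is Problem 1 of Bahmanian and Haghshenas \cite{BH}.

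\begin{question}\label{prob}
Given an $r$-factorization of $\lambda K_m^h$, for which $n$ and $s$ is it the restriction of an $s$-factorization of $\lambda K_n^h$?
\end{question}

For $\lambda=1$, the graph case goes back to Cruse \cite{Cru} and to Rodger and Wantland \cite{RW}, and the case $r=s=1$ is a theorem of H\"aggkvist and Hellgren \cite{HH}. Still for $\lambda=1$, Bahmanian and Newman settled the case $h=3$ \cite{BN3}, and the case $r=s$ under the assumption $\gcd(m,n,h)=\gcd(n,h)$ \cite{BN}; see also \cite{DL}. Bahmanian and Haghshenas \cite{BH} settled $h=4$ for every $\lambda$, except when $n<4m/3$ and the two factorizations have equally many colors. For general $h$, the obvious conditions were shown to suffice for $n\geq hm$ by Bahmanian, Johnsen and Napirata \cite{BJN}. Recently Bahmanian \cite{B26} lowered this to $n\geq(h-1)m$ for $h\geq4$, and gave exact criteria for $h=2,3$. The last two papers also treat connectivity and degrees that vary with the color, which we do not consider.

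We solve Problem \ref{prob} completely. Throughout, $n>m\geq h\geq2$ and $r,s,\lambda\geq 1$ are integers, and
\[
E_t:=s(n-m)-t\,\frac{sn-rm}{h}.
\]

\begin{theorem}\label{main}
An $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$ if and only if
\begin{equation}\label{div}
\begin{gathered}
h\mid rm,\qquad h\mid sn,\qquad r\mid\lambda\binom{m-1}{h-1},\qquad s\mid\lambda\binom{n-1}{h-1},\\
1\leq\frac sr\leq\binom{n-1}{h-1}\Big/\binom{m-1}{h-1},
\end{gathered}
\end{equation}
and, for every $t\in[h-1]$ with $E_t>0$,
\begin{equation}\label{cover}
\sum_{i=t+1}^{h}\min\{i-t,E_t\}\binom{m}{h-i}\binom{n-m}{i}\geq\frac{E_t}{r}\binom{m-1}{h-1}.
\end{equation}
\end{theorem}

In two ranges the criterion becomes much simpler.

\begin{theorem}\label{twom}
If $n\geq2m$, then an $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$ if and only if \eqref{div} holds. If $n<2m$ and $r=s$, there is no extension.
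\end{theorem}

\begin{theorem}\label{equal}
Suppose that $r\binom{n-1}{h-1}=s\binom{m-1}{h-1}$. Then an $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$ if and only if \eqref{div} holds and $E_1\geq\min\{h,n-m\}-1$. The last inequality follows from \eqref{div} when $h\leq4$ or $s\geq r+2$.
\end{theorem}

Theorem \ref{twom} removes the gcd assumption from the result of \cite{BN}, and Theorem \ref{equal} contains the case left open in \cite{BH}. The minimum in \eqref{cover} is a feature that does not appear in the criteria for $h\leq 4$. It cannot be dropped: the direct generalization of the conditions in \cite{BH} is not sufficient (Remark \ref{example}).

Section \ref{nec} proves necessity. Section \ref{sketch} reduces sufficiency to splitting a multiset of integers into parts with prescribed sizes and sums. In Section \ref{col1} we describe a splitting that is as close to correct as possible, and in Section \ref{col2} we show that it is correct. The inequalities used along the way are proved in Section \ref{ineq}.

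We now fix notation. Put $x^+:=\max\{x,0\}$ and
\begin{gather*}
p:=n-m,\qquad \ell:=\min\{h,p\},\qquad q:=\frac\lambda r\binom{m-1}{h-1},\qquad k:=\frac\lambda s\binom{n-1}{h-1},\\
a:=\frac{rm}h,\qquad B:=\frac{sn}h,\qquad A:=B-a,\qquad D:=sp,\qquad \mu:=\frac DB=\frac{hp}n.
\end{gather*}
Thus $E_t=D-tA$ and $0<\mu<\ell$. The vertices in $[m]$ and the colors in $[q]$ are {\it old}; the other $p$ vertices and $k-q$ colors are {\it new}. Let $\cG:=\lambda K_n^h\setminus\lambda K_m^h$. The {\it type} $\tau(e)$ of an edge $e$ is its number of new vertices. The number of edges of type $i$ is
\[
N_i:=\lambda\binom m{h-i}\binom pi,
\]
so the types occurring in $\cG$ are $1,\dots,\ell$. We write $N_{>i}:=\sum_{x>i}N_x$. In a coloring of $\cG$, the {\it size} of a color is its number of edges, and its {\it weight} is the sum of their types.

\section{Necessary Conditions}\label{nec}

\begin{lemma}\label{neclem}
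If an $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$, then \eqref{div} holds, and \eqref{cover} holds for every $t\in[h-1]$ with $E_t>0$.
\end{lemma}
\begin{proof}
The two factorizations have $q$ classes of $a$ edges and $k$ classes of $B$ edges. So these four numbers are integers, $r\leq s$ and $q\leq k$. This is \eqref{div}.

In $\cG$, an old color has size $A$ and weight $D$. Hence the numbers $\tau(e)-t$ sum to $E_t$ over its edges, and the numbers $(\tau(e)-t)^+$ sum to at least $E_t$. The latter remains true if every term larger than $E_t$ is replaced by $E_t$. Summing over the old colors gives
\begin{equation}\label{cover2}
\sum_{i>t}\min\{i-t,E_t\}N_i\geq qE_t,
\end{equation}
which is \eqref{cover} multiplied by $\lambda$.
\end{proof}

\begin{lemma}\label{rs}
If \eqref{div} holds and $r=s$, then $E_{h-1}>0$, and \eqref{cover} for $t=h-1$ is equivalent to $n\geq2m$.
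\end{lemma}
\begin{proof}
Here $E_{h-1}=A=rp/h$ is a positive integer. The inequality reads $\binom ph\geq\frac ph\binom{m-1}{h-1}$, that is, $\binom{p-1}{h-1}\geq\binom{m-1}{h-1}$.
\end{proof}

\begin{remark}\label{example}
Dropping the minimum from \eqref{cover2} gives the weaker conditions
\[
L_t:=\sum_{i>t}(i-t)N_i-qE_t\geq0 .
\]
For $h=4$, the condition $L_1\geq0$ says that $k>q$ implies $n\geq4m/3$, while $L_2\geq0$ and $L_3\geq0$ are the last two conditions of \cite[Theorem 1.1]{BH}. These weaker conditions do not suffice in general. Take
\[
h=598,\quad m=1495,\quad n=1794,\quad r=2,\quad s=3,\quad\lambda=6 .
\]
Then \eqref{div} holds, $A=4$, and $E_t=897-4t$, so $E_{224}=1$. Stirling's formula shows that
\[
\frac{N_{225}}q=5\binom{1495}{373}\binom{299}{225}\Big/\binom{1495}{598}
\]
lies between $0.83$ and $0.85$. The ratio $N_{i+1}/N_i=\frac{(598-i)(299-i)}{(i+1)(898+i)}$ decreases with $i$, equals $1/9$ at $i=224$, and exceeds $0.108$ at $i=225$. Hence $L_{224}>(0.83\cdot1.216-1)q>0$. Since $N_{224}>qA$, we have $L_{t-1}-L_t=N_{>t-1}-qA>0$ for $t\leq224$, and $E_t<0$ for $t>224$. So every $L_t$ is nonnegative. However, $N_{>224}<\frac98\cdot0.85\,q<q$, so \eqref{cover2} fails for $t=224$.
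\end{remark}

\section{Sketch of Proof}\label{sketch}
From now on we assume \eqref{div}. Counting edges, and incidences with new vertices, gives
\begin{equation}\label{totals}
\sum_{i\geq1}N_i=qA+(k-q)B,\qquad \sum_{i\geq1}iN_i=kD.
\end{equation}
The following reduction is known. It is a consequence of Bahmanian's detachment theorem \cite{B12}; see \cite[Lemma 3.1]{BH} for $h=4$ and \cite[Section 4]{B26} in general. We include a proof by a standard recoloring argument.

\begin{lemma}\label{reduce}
Suppose that $\cG$ has a $k$-coloring in which old colors have size $A$, new colors have size $B$, and all colors have weight $D$. Then every $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$.
\end{lemma}
\begin{proof}
Let $d_j(v)$ be the degree of $v$ in color $j$, and choose such a coloring with $\sum_{j,v}d_j(v)^2$ minimum. Suppose that $d_j(u)\geq d_j(v)+2$, where $u,v$ are both old or both new. For each $(h-1)$-set $S$ avoiding $u$ and $v$, pair the copies of $S\cup\{u\}$ in $\cG$ with those of $S\cup\{v\}$. For each pair, draw an arc from the color of the first edge to the color of the second. At a color $c$, outdegree minus indegree equals $d_c(u)-d_c(v)$. So there is a directed path from $j$ to a color $j'$ with $d_{j'}(u)<d_{j'}(v)$.

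Exchange the two colors in each pair along this path. Sizes and weights do not change. One unit of degree moves from $u$ to $v$ in color $j$, one moves from $v$ to $u$ in color $j'$, and no other degree changes. This lowers the sum of squares, a contradiction.

Thus in each color the degrees of the old vertices differ by at most one, and so do those of the new vertices. The new vertices have average degree $D/p=s$. The old vertices have average degree $(hA-D)/m=s-r$ in an old color, and $(hB-D)/m=s$ in a new color. These averages are integers, so all degrees are as required.
\end{proof}

Two degenerate cases are best handled directly.

\begin{lemma}\label{degenerate}
The extension exists if $m=h$ and $r=1$, and also if $m=p=h$.
\end{lemma}
\begin{proof}
In the first case $\lambda=q\leq k$. List the edges of $\lambda K_n^h$ with parallel edges consecutive, and color them cyclically with $k$ colors. Each color gets $B$ edges, and parallel edges get distinct colors. Now apply the recoloring above to $\lambda K_n^h$ and to arbitrary vertices $u,v$, always pairing a copy of $S\cup\{u\}$ with the copy of $S\cup\{v\}$ of the same color if there is one. Parallel edges keep distinct colors, and we end with an $s$-factorization. After renaming colors, it extends the given one.

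In the second case $\lambda K_{2h}^h$ splits into $ks$ pairs of complementary edges. Give each pair containing a copy of $[m]$ the color of that copy, and color the other pairs so that each color gets $s$ pairs.
\end{proof}

Define
\[
U(x):=(h-x)(p-x),\qquad V(x):=x(m-h+x),\qquad \varphi(x):=\min\{U(x),V(x)\}.
\]
On $[0,\ell]$ both $U$ and $V$ are nonnegative and convex, $U$ is decreasing, $V$ is increasing, and
\begin{equation}\label{VU}
V(x)-U(x)=n(x-\mu).
\end{equation}
For $0\leq i\leq h$ put $w_i:=N_iU(i)$. Then $w_i=0$ for $i\geq\ell$, and for $0\leq i\leq h-1$,
\begin{equation}\label{balance}
w_i=N_iU(i)=N_{i+1}V(i+1)=\lambda mp\binom{m-1}{h-1-i}\binom{p-1}{i}.
\end{equation}
(This is the classical detailed balance identity for the Bernoulli--Laplace urn.) In particular,
\begin{equation}\label{telescope}
w_0=qrmp=qan\mu,\qquad n(i-\mu)N_i=w_{i-1}-w_i\quad(1\leq i\leq\ell).
\end{equation}
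Call $i\in[h]$ {\it sparse} if $w_i<w_0$. We prove sufficiency in the following stronger form.

\begin{proposition}\label{suff}
Suppose that \eqref{div} holds, and that \eqref{cover} holds for every sparse $t\in[h-1]$ with $E_t>0$. Then every $r$-factorization of $\lambda K_m^h$ extends to an $s$-factorization of $\lambda K_n^h$.
\end{proposition}

Theorem \ref{main} follows from Lemma \ref{neclem} and Proposition \ref{suff}. Together with Lemmas \ref{rs} and \ref{sparse}(b) they give Theorem \ref{twom}, and together with Lemma \ref{kq} they give Theorem \ref{equal}.

To prove the proposition, we give each old color one of the $q$ edges of largest type, and never recolor these edges. We color the other edges so that the sizes are right and the weights are as close to $D$ as possible. Exchanging the colors of two edges of consecutive types moves one unit of weight. If some color is too heavy, we consider all colors to which its excess can be passed by such exchanges. The types involved form a union of intervals, over which \eqref{telescope} telescopes. This forces a single interval $[1,t]$, and \eqref{cover} then fails for that $t$.

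\section{Colorings I}\label{col1}
In this section and the next we assume the hypotheses of Proposition \ref{suff}, and we exclude the two cases of Lemma \ref{degenerate}. By Lemma \ref{param}, $A\geq2$ and $B\geq4$.

Choose $q$ edges $z_1,\dots,z_q$ of $\cG$ with types as large as possible. These edges are {\it pinned}, and the other edges of $\cG$ are {\it free}. No free edge has larger type than a pinned edge. Consider the $k$-colorings of $\cG$ in which $z_j$ has color $j$ for $j\in[q]$, old colors have size $A$, and new colors have size $B$. Write $D+\delta_j$ for the weight of color $j$. By \eqref{totals}, such colorings exist and satisfy $\sum_j\delta_j=0$. Fix one for which $\sum_j|\delta_j|$ is minimum.

Call $j$ {\it heavy} if $\delta_j>0$ and {\it light} if $\delta_j<0$. If every $\delta_j$ is zero, Lemma \ref{reduce} finishes the proof. So we assume that heavy colors exist, and hence light ones too, and seek a contradiction.

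A {\it list} is a sequence of distinct colors that begins with all the heavy colors, together with a free edge $f_j$ of color $j$ for each non-heavy $j$ in the sequence. We call $f_j$ the {\it entry} of $j$. All other free edges of the listed colors are {\it exits}. We require that for each entry $f_j$, some color preceding $j$ has an exit of type $\tau(f_j)+1$. The heavy colors alone form a list.

Let $R$ be the set of listed colors and $W$ the set of types of exits. Fix a list with $|W|$ maximum and, subject to this, with $|R|$ maximum. Every color has a free edge, so $W\neq\varnothing$.

\begin{lemma}\label{closure}\leavevmode
\begin{enumerate}
\item No color in $R$ is light.
\item If $i\geq1$ and $i+1\in W$, then every edge of type $i$ is free and has its color in $R$.
\item If a free edge of type $i$ has its color in $R$, then $i\in W$ or $i+1\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
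(a) Suppose that $j\in R$ is light. Pair $f_j$ with an exit of type $\tau(f_j)+1$ in an earlier color $j'$. If $j'$ is not heavy, do the same with $f_{j'}$, and continue until a heavy color is reached. The edges used are distinct, since the colors visited are distinct and no entry is an exit. Exchange the two colors in each pair. The heavy color loses one unit of weight, $j$ gains one, and all other weights and all sizes are unchanged. This lowers $\sum_j|\delta_j|$, a contradiction.

(b) Some free edge has type $i+1$, so all edges of type $i$ are free. If one of them had a color outside $R$, we could append that color to the list, with this edge as its entry.

(c) The edge is an exit or an entry.
\end{proof}

Call $t$ a {\it top} if $t\in W$ and $t+1\notin W$. Call $b$ a {\it bottom} if $b\geq2$, $b\notin W$ and $b+1\in W$; thus $2\leq b\leq\ell-1$. The set $\{i\geq1: i\in W\text{ or }i+1\in W\}$ is a disjoint union of integer intervals $[b,t]$, one for each top $t$, where $b$ is either $1$ or a bottom. Indeed, a maximal run $[x,t]$ of consecutive elements of $W$ gives the interval with $b=\max\{x-1,1\}$. We call these intervals {\it blocks}.

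An edge whose type is a bottom must be an entry. So its color $j$ has $\delta_j=0$ and contains no other edge of bottom type. Call such a color {\it ordinary} if the types of all its other free edges are tops, and {\it exceptional} otherwise.

\begin{lemma}\label{exc}
If there is a bottom, then at most $X:=\ell-2$ colors are exceptional.
\end{lemma}
\begin{proof}
For each $i\in W$, mark the first color in the list that has an exit of type $i$. We have $|W|\leq\ell-1$, and the first color of the list is heavy and marked. So at most $\ell-2$ non-heavy colors are marked.

Suppose that an exceptional color $j$ is unmarked. It has an exit $e$ whose type is not a top, so $\tau(e)+1\in W$. Move $j$ to the end of the sequence and make $e$ its entry. The marked colors show that the result is a list, and that every type in $W$ is still the type of an exit. The former entry of $j$, whose type is not in $W$, is now an exit as well. This contradicts the maximality of $|W|$.
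\end{proof}

For a top $t$, let $y_t$ be the number of free edges of type $t$ with color in $R$. Put
\[
\pi_j:=\begin{cases}rmp-n(\tau(z_j)-\mu)&\text{if $j$ is old},\\0&\text{if $j$ is new}.\end{cases}
\]
By \eqref{VU} and Lemma \ref{basic}(a), $\pi_j\geq0$. Since $D=B\mu$ and $n(D-A\mu)=an\mu=rmp$, we have
\begin{equation}\label{percolor}
\sum_{e\text{ free, of color }j}n(\tau(e)-\mu)=n\delta_j+\pi_j.
\end{equation}

\begin{lemma}\label{identity}
We have
\[
\sum_{j\in R}\pi_j<\sum_{\textup{blocks }[b,t]}\Big(w_{b-1}-(N_t-y_t)V(t)-y_tU(t)\Big).
\]
\end{lemma}
\begin{proof}
Sum \eqref{percolor} over $j\in R$. By Lemma \ref{closure}(b) and (c), the edges counted are, for each block $[b,t]$, all edges of types $b,\dots,t-1$ and $y_t$ edges of type $t$. By \eqref{VU} and \eqref{telescope}, the block contributes $w_{b-1}-w_{t-1}+y_t(V(t)-U(t))$. Finally, $w_{t-1}=N_tV(t)$, and $\sum_{j\in R}\delta_j>0$ by Lemma \ref{closure}(a).
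\end{proof}

\section{Colorings II}\label{col2}
We rule out bottoms in two steps.

\begin{lemma}\label{step1}
Every bottom is sparse.
\end{lemma}
\begin{proof}
For $j\in R$ put
\[
g_j:=\pi_j+\sum_{\tau(e)\text{ a top}}U(\tau(e))-\sum_{\tau(e)\text{ a bottom}}V(\tau(e)),
\]
where $e$ ranges over the free edges of color $j$. At most one block starts at $1$, and $w_{b-1}=N_bV(b)$ for each bottom $b$. So Lemma \ref{identity} gives
\begin{equation}\label{gsum}
\sum_{j\in R}g_j<w_0.
\end{equation}
Suppose that some bottom $b$ is not sparse. We bound each $g_j$ from below.

If $j$ has no edge of bottom type, then $g_j\geq0$. If $j$ is exceptional, then $g_j\geq-mp$ by Lemma \ref{basic}(a). Now let $j$ be ordinary, with entry of type $b'$. Clearly $g_j\geq-V(b')$. Since $\delta_j=0$, equations \eqref{VU} and \eqref{percolor} also give
\[
g_j=\sum_{\tau(e)\text{ a top}}V(\tau(e))-U(b')\geq-U(b').
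\]
Hence $g_j\geq-\varphi(b')\geq-mp/4$. If moreover $j$ is new, then Lemma \ref{polygon} gives the better bound $g_j\geq(B-2)\varphi(b')\geq0$.

The $N_b$ edges of type $b$ have distinct colors, and at least $N_b-X-q$ of these colors are ordinary and new. Using $\varphi(b)\leq mp/4$ and $qmp=w_0/r$, we get
\begin{align*}
\sum_{j\in R}g_j&\geq(B-2)\varphi(b)(N_b-X-q)-\frac{qmp}4-Xmp\\
&\geq(B-2)\varphi(b)(N_b-X)-\frac{(B-1)w_0}{4r}-Xmp.
\end{align*}
By Lemma \ref{numeric} this is at least $w_0$, contrary to \eqref{gsum}.
\end{proof}

\begin{lemma}\label{step2}
There is no bottom.
\end{lemma}
\begin{proof}
Suppose that $b$ is the least bottom. It is sparse, so $b>\mu$ and $n<2m$ by Lemma \ref{sparse}. Hence $s\geq2$ and $A\geq3$ by Lemma \ref{param}. Since $b+1\in W$, every pinned edge has type greater than $b$. In particular $q\leq N_{>b}$.

At least
\[
P:=N_b-N_{>b}-X
\]
colors are ordinary, contain an edge of type $b$, and contain no edge of larger type. By Lemma \ref{sparse}(c), $P>0$. Such a color has no pinned edge, so it is new, and the types of its other $B-1$ edges are tops smaller than $b$. A block below $b$ must start at $1$. So there is a block $[1,t]$ with $t<b$, and each of these colors consists of one edge of type $b$ and $B-1$ edges of type $t$. Thus
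\[
b+(B-1)t=D=B\mu,\qquad t<\mu<b.
\]

\smallskip\noindent{\it Case 1: $t\geq2$.}
Sum \eqref{percolor} over the colors in $R$ that are not ordinary. The sum is positive, since ordinary colors have $\delta_j=0$. All edges of types $1,\dots,t-1$ are counted, and they contribute $w_0-w_{t-1}$. Edges of type $t$ make a nonpositive contribution. At most $X$ edges of type $b$ are counted, each contributing at most $V(b)\leq mp$. All other edges counted have type greater than $b$, and they contribute at most $w_b<w_0$ in total. Hence
\[
w_{t-1}<2w_0+Xmp.
\]
On the other hand, $\mu>2$ and $n=V(1)+h+p-1$. By Lemmas \ref{sparse}(a) and \ref{basic}(b),
\[
w_{t-1}\geq w_1=w_0+n(\mu-1)N_1>w_0+nN_1=2w_0+(h+p-1)N_1>2w_0+Xmp,
\]
a contradiction.

\smallskip\noindent{\it Case 2: $t=1$.}
Now $\mu=1+(b-1)/B$, so $U(1)-V(1)=n(\mu-1)=(b-1)h/s$. Also $U(1)-U(b)=(b-1)(h+p-b-1)$. As $s\geq2$ and $2\leq b\leq p-1$,
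\[
V(1)-U(b)=(b-1)\Big(h-\frac hs+p-b-1\Big)\geq1.
\]
Together with $N_b\geq mp\geq XV(1)$, this gives
\[
V(1)(N_b-X)\geq N_bU(b)=w_b=\sum_{i>b}n(i-\mu)N_i\geq n(b+1-\mu)N_{>b}.
\]
Since $V(1)\leq n$, it follows that $V(1)P\geq n(b-\mu)N_{>b}\geq n(b-\mu)q$. Counting edges of type $1$ gives $(B-1)P\leq N_1$. Therefore
\[
(B-1)n(b-\mu)q\leq N_1V(1)=w_0=qan\mu.
\]
Substitute $b-\mu=(b-1)(B-1)/B$ and $\mu=(B+b-1)/B$, and use $a=B-A\leq B-3$. We obtain
\[
(B-1)^2(b-1)\leq(B-3)(B+b-1)\leq(B-3)(B+1)(b-1).
\]
This is impossible, because $(B-3)(B+1)=(B-1)^2-4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
By Lemma \ref{step2} there is only one block, say $[1,t]$. By Lemma \ref{identity},
\[
w_0>(N_t-y_t)V(t)+y_tU(t)\geq\min\{w_{t-1},w_t\}.
\]
So $t$ is sparse and $t>\mu$, by Lemma \ref{sparse}(a).

In a color of $R$, all free edges have type at most $t$. In a color outside $R$, all edges have type at least $t$: this holds for free edges by Lemma \ref{closure}(b), and for pinned edges because $t\in W$. A color outside $R$ has weight at most $D<tB$, so it is old. There is a light color, and it lies outside $R$. Hence $tA<D$, that is, $E_t>0$. Since $E_h=(r-s)m\leq0$, we have $t\leq h-1$.

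For each color $j$, let $c_j$ be the sum of $\min\{(\tau(e)-t)^+,E_t\}$ over its edges. If $j$ is new, then $j\in R$ and $c_j=0$. If $j$ is old and $j\in R$, then only $z_j$ can contribute, so $c_j\leq E_t$. If $j\notin R$, then $c_j\leq D+\delta_j-tA=E_t+\delta_j\leq E_t$, and the last inequality is strict when $j$ is light. Thus
\[
\sum_{i>t}\min\{i-t,E_t\}N_i=\sum_jc_j<qE_t.
\]
So \eqref{cover} fails for a sparse $t\in[h-1]$ with $E_t>0$. This contradiction completes the proof.
\end{proof}

\section{Inequalities}\label{ineq}
This section uses \eqref{div} and the identities of Section \ref{sketch}, but nothing from Sections \ref{col1} and \ref{col2}.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item For $0\leq x\leq\ell$ we have $V(x)\leq mp$ and $\varphi(x)\leq mp/4$.
\item For $1\leq i\leq\ell-1$ we have $N_i\geq mp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $x\leq p$ and $m-h+x\leq m$, and that $\varphi(x)\leq U(\mu)=V(\mu)=mp\,h(n-h)/n^2$. For (b), note that $1\leq h-i\leq m-1$ and $1\leq i\leq p-1$.
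\end{proof}

\begin{lemma}\label{sparse}\leavevmode
\begin{enumerate}
\item If $1\leq i\leq\mu$, then $w_i\geq w_{i-1}$. If $i$ is sparse, then $i>\mu$ and all of $i,\dots,h$ are sparse.
\item If $n<2m$, then $h-1$ is sparse. If $n\geq2m$, then no element of $[h-1]$ is sparse.
\item If $i\leq\ell-1$ is sparse, then $N_{i+1}<N_i/2$ and $N_i-N_{>i}>\ell-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{telescope} and the fact that $w_i=0$ for $i\geq\ell$. By \eqref{balance}, $w_{h-1}/w_0=\binom{p-1}{h-1}/\binom{m-1}{h-1}$, and with (a) this gives (b).

For (c), let $c(x):=U(x)/(m-h+x)$, which is decreasing on $[1,\ell]$. Then
\[
1>\frac{w_i}{w_0}=\prod_{x=1}^i\frac{U(x)}{V(x)}=\prod_{x=1}^i\frac{c(x)}x\geq\frac{c(i)^i}{i!}.
\]
By the inequality of arithmetic and geometric means, $c(i)<(i!)^{1/i}\leq(i+1)/2$. Hence
\[
\frac{N_{i+1}}{N_i}=\frac{U(i)}{V(i+1)}\leq\frac{c(i)}{i+1}<\frac12.
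\]
By (a), the same bound holds at $i+1,\dots,\ell-1$. So $N_x-N_{>x}$ decreases as $x$ runs from $i$ to $\ell-1$, and
\[
N_i-N_{>i}\geq N_{\ell-1}-N_\ell>\frac{N_{\ell-1}}2\geq\frac{mp}2\geq\frac{\ell^2}2>\ell-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{polygon}
If $b,t_1,\dots,t_{B-1}\in[0,\ell]$ have sum $D$, then
\[
\sum_{i=1}^{B-1}U(t_i)-V(b)\geq(B-2)\varphi(b).
\]
\end{lemma}
\begin{proof}
By \eqref{VU}, the left side also equals $\sum_iV(t_i)-U(b)$. Let $y$ be the mean of the $t_i$. By convexity, it suffices to show that $V(y)\geq U(b)$ when $b\geq\mu$, and that $U(y)\geq V(b)$ when $b\leq\mu$.

Put $\theta:=(n-h)/h=(B-s)/s$, so that $p-\mu=\theta\mu$ and $m-h+\mu=\theta(h-\mu)$. Let $\varepsilon:=|b-\mu|$ and $\eta:=|y-\mu|=\varepsilon/(B-1)$. Since $1\leq s\leq B-1$, we have $1/(B-1)\leq\theta\leq B-1$. So $\eta\leq\theta\varepsilon$ and $\eta\leq\varepsilon/\theta$. If $b\geq\mu$, then
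\[
V(y)=(\mu-\eta)\big(\theta(h-\mu)-\eta\big)\geq\Big(\mu-\frac\varepsilon\theta\Big)\big(\theta(h-\mu)-\theta\varepsilon\big)=\frac{p-b}{\theta}\cdot\theta(h-b)=U(b).
\]
If $b\leq\mu$, then
\[
U(y)=(h-\mu-\eta)(\theta\mu-\eta)\geq\Big(h-\mu-\frac\varepsilon\theta\Big)(\theta\mu-\theta\varepsilon)=\frac{m-h+b}\theta\cdot\theta b=V(b).
\]
In both lines all the factors are nonnegative.
\end{proof}

In the next two lemmas we assume the hypotheses of Proposition \ref{suff} and exclude the cases of Lemma \ref{degenerate}. In particular, $r=1$ implies $m\geq2h$.

\begin{lemma}\label{param}
We have $A\geq2$ and $B\geq4$. If $r\geq2$, then $B\geq5$. If $n<2m$, then $s\geq2$ and $A\geq3$.
\end{lemma}
\begin{proof}
We use $hA=(s-r)m+sp$. First we show that $A\geq s$. This is clear if $p\geq h$. If $p<h$, then $p$ is sparse and the left side of \eqref{cover} vanishes for $t=p$, so $E_p=p(s-A)\leq0$. Next, $r=s$ implies $p\geq m$, by Lemmas \ref{rs} and \ref{sparse}(b).

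If $s=1$, then $r=1$ and $A=p/h\geq m/h\geq2$. So $A\geq2$ always. Also $a\geq\max\{r,2\}$, whence $B\geq4$. If $r\geq2$ and $B=4$, then $a=A=r=s=2$, which gives the excluded case $m=p=h$.

Finally, let $n<2m$. Then $s>r$. Either $A\geq s\geq3$, or $s=2$, $r=1$ and $A=(m+2p)/h>2$.
\end{proof}

\begin{lemma}\label{numeric}
Let $X=\ell-2$. If $2\leq b\leq\ell-1$ and $b$ is not sparse, then
\[
(B-2)\varphi(b)(N_b-X)\geq w_0+\frac{(B-1)w_0}{4r}+Xmp.
\]
\end{lemma}
\begin{proof}
Put $\Omega:=N_b\varphi(b)=\min\{w_{b-1},w_b\}$. By Lemma \ref{sparse}(a), $\Omega\geq w_0\geq mp\binom{m-1}{h-1}$. Dividing by $\Omega$, we see that it suffices to prove
\begin{equation}\label{goal}
(B-2)\Big(1-\frac X{N_b}\Big)\geq1+\frac{B-1}{4r}+\frac{Xmp}\Omega.
\end{equation}
Note that $h\geq\ell\geq3$, $N_b\geq mp$ and $X\leq\ell^2/8$.

Suppose that $r=1$. Then $m\geq2h$, so $N_b\geq2\ell^2$ and $X/N_b\leq1/16$. Moreover, $\Omega/(mp)\geq\binom{2h-1}{h-1}\geq10(h-2)\geq10X$. So \eqref{goal} follows from $\frac{15}{16}(B-2)\geq\frac{11}{10}+\frac{B-1}4$, which holds for $B\geq4$.

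Suppose that $r\geq2$. Then $X/N_b\leq1/8$. We claim that $\Omega\geq Xmp$. If $m>h$, this holds because $\binom{m-1}{h-1}\geq h$. If $m=h$, then $p\neq h$, so $1\leq b-1<b\leq\max\{h,p\}-2$. For $i\in\{b-1,b\}$, equation \eqref{balance} then gives
\[
\frac{w_i}{mp}\geq\binom{h-1}i\binom{p-1}i\geq\max\{h,p\}-1>X.
\]
This proves the claim. So \eqref{goal} follows from $\frac78(B-2)\geq2+\frac{B-1}8$, which holds for $B\geq5$.
\end{proof}

The last lemma assumes only \eqref{div} and $k=q$.

\begin{lemma}\label{kq}
Suppose that $k=q$.
\begin{enumerate}
\item The requirement of Theorem \ref{main} for $t=1$ is equivalent to $E_1\geq\ell-1$.
\item Inequality \eqref{cover} holds for every sparse $t\geq2$ with $E_t>0$.
\item If $h\leq4$ or $s\geq r+2$, then $E_1\geq\ell-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{totals}, $qE_t=\sum_{i=1}^\ell(i-t)N_i$. So for $E_t>0$, inequality \eqref{cover2} is equivalent to
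\begin{equation}\label{kqform}
\sum_{i=1}^{t-1}(t-i)N_i\geq\sum_{i=1}^\ell(i-t-E_t)^+N_i.
\end{equation}

(a) If $\ell=1$, then $E_1=0$ and both statements hold. Otherwise $E_1>0$, and \eqref{kqform} for $t=1$ says that $\ell\leq1+E_1$.

(b) Here $t<\ell$. By Lemma \ref{sparse}, the right side of \eqref{kqform} is at most $\sum_{x\geq1}x2^{-x}N_{t+1}=2N_{t+1}$. The left side is at least $N_1$. Since $N_1V(1)=w_0>w_t=N_{t+1}V(t+1)$ and $V(t+1)\geq3V(1)$, we have $N_1>3N_{t+1}$.

(c) Put $\gamma_x:=\binom{m-1+x}{h-2}$. By Pascal's rule,
\begin{align*}
q(s-r)&=\lambda\binom{n-1}{h-1}-\lambda\binom{m-1}{h-1}=\lambda\sum_{x=0}^{p-1}\gamma_x,\\
qE_1&=\lambda\sum_{y=0}^{p-1}\left[\binom{n-1}{h-1}-\binom{m+y}{h-1}\right]=\lambda\sum_{x=0}^{p-1}x\gamma_x.
\end{align*}
So $E_1/(s-r)$ is the mean of $0,\dots,p-1$ with the nondecreasing weights $\gamma_x$. Hence $E_1\geq(s-r)(p-1)/2$, and the inequality is strict if $h\geq3$ and $p\geq2$. Since $E_1$ is an integer, we get $E_1\geq\ell-1$ whenever $s\geq r+2$, or $\ell\leq3$, or $\ell=4$ and $p\geq5$.

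The remaining case is $h=p=4$ and $s=r+1$, where $E_1\geq2$. Equality would mean $\gamma_3=2\gamma_0+\gamma_1$, that is, $m^2-5m+1=0$. This has no integer solution, so $E_1\geq3$.
\end{proof}

\end{document}
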